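# Polynomial functors and simulations by the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyvernat proved that polynomial endofunctors and simulations in a locally cartesian closed category form a symmetric monoidal closed category whose tensor and internal hom are Kan extensions. We derive this from one instance of the Yoneda lemma, without using a category of polynomial diagrams or any calculation with ends. The characterisation of the internal hom, previously proved over sets, is obtained over every base.

## 1. The theorem

### Setting

Let $\mathbb C$ be a locally cartesian closed category with a terminal object. We write formulas in its internal language, extensional dependent type theory.

Write $\mathbb C^I$ for the category of $I$-indexed families. In a context $\Gamma$ these are the objects of $\mathbb C/(\Gamma\times I)$. Unless stated otherwise, functors and natural transformations are *fibred* [KK]: they are defined in every context, compatibly with substitution. Products and opposites of categories are taken in each context. For $\mathbb C=\mathsf{Set}$ these notions amount to ordinary functors and natural transformations, and the reader may keep that case in mind.

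For $X\in\mathbb C^I$, $Y\in\mathbb C^J$, $Z\in\mathbb C^K$ and a span $W\in\mathbb C^{J\times K}$, put
$$
(X\square Y)_{ij}=X_i\times Y_j,\qquad
(W\cdot Y)_k=\sum_j W_{jk}\times Y_j,\qquad
(Y\triangleright Z)_{jk}=(Y_j\to Z_k).
$$
Currying identifies maps $W\cdot Y\to Z$ with maps $W\to Y\triangleright Z$.

A diagram $I\xleftarrow{s}D\to A\to I$ presents the *polynomial endofunctor*
$$
(PX)_i=\sum_{a\in A_i}\ \prod_{d\in D_a}X_{s(d)}=\sum_{a\in A_i}\hom(D_a,X).
$$
Here $a$ is called a *shape*, and its object of *positions* $D_a$ is regarded as an $I$-indexed family via $s$. Throughout, $P,Q,G$ are polynomial endofunctors on $I,J,K$, with shapes $A,B,C$ and positions $D,E,T$.

A *simulation* $P\to G$ is a span $R\in\mathbb C/(I\times K)$ together with a strong natural transformation
$$\rho:R\cdot PX\to G(R\cdot X).$$
Simulations are composed by pasting and are taken up to span isomorphisms compatible with $\rho$. They form Hyvernat's category $\mathsf{PFSim}_{\mathbb C}$. For such $\rho$, "strong" and "fibred" mean the same thing. This is trivial over $\mathsf{Set}$, and is proved in general in §3, independently of §2.

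Define
$$
(P\otimes Q)(W)_{ij}=\sum_{a\in A_i,\ b\in B_j}\hom(D_a\square E_b,\,W),
\qquad
(Q\multimap G)(W)_{jk}=\prod_{b\in B_j}G(W\cdot E_b)_k .
$$

**Theorem.**

* **(a)** $P\otimes Q$ is polynomial, and is the left Kan extension of $(X,Y)\mapsto PX\square QY$ along $\square:\mathbb C^I\times\mathbb C^J\to\mathbb C^{I\times J}$.
* **(b)** $Q\multimap G$ is polynomial, and is the right Kan extension of $(Y,Z)\mapsto QY\triangleright GZ$ along $\triangleright:(\mathbb C^J)^{\rm op}\times\mathbb C^K\to\mathbb C^{J\times K}$.
* **(c)** $\mathsf{PFSim}_{\mathbb C}$ is symmetric monoidal closed, with tensor $\otimes$ and internal hom $\multimap$. The unit is the identity functor of $\mathbb C^1$.

The Kan extensions are universal among all functors, polynomial or not.

### Previous work

Parts (a), (b) and (c) are Propositions 2.7, 2.10 and 2.9 of Hyvernat [H1]. There, (b) is proved for $\mathsf{Set}$ and asserted in general. That proof has five ingredients:

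1. Gambino and Kock's diagrammatic descriptions of composite polynomials and of strong transformations [GK].
2. A diagram chase identifying simulations with "simulation diagrams".
3. The monoidal closed structure on those diagrams, imported from the companion paper [H2].
4. A direct verification of (a).
5. A twelve-step calculation with ends and coends for (b).

I know of no other proof for general index objects.

The case $I=J=K=1$ has since been studied extensively, and I use ideas from that work. The one-variable form of our formula for $\multimap$ appears in Spivak and Myers [SM]; see also [NS], and [SS] for closure over general bases. Over $\mathsf{Set}$, Spivak [S] defined an operad of coalgebras of internal homs. Lynch, Shapiro and Spivak [LSS, §5.3] identified such coalgebras with transformations of the form $\rho$ above, and Libkind and Spivak [LS, Prop. 2.4] noted that the resulting structure is closed. These constructions start from the already established monoidal closed structure on one-variable polynomials.

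The Yoneda argument for polynomials is familiar from the theory of containers [AAG]. Obtaining a tensor product from multilinear maps is also standard [He; W, §3.3].

### What is new

We define simulations with several inputs first. Their composition is just pasting, so it needs no prior monoidal structure. The two Kan extensions, the universal property of the tensor, and the tensor–hom adjunction then all follow from Lemma 1 below. Ingredients 1, 2, 3 and 5 are not needed, ingredient 4 takes three sentences, and (b) holds over every $\mathbb C$. No result about polynomial functors is quoted.

We also clarify one point in the statement. Proposition 2.7 of [H1] speaks only of "endofunctors with natural transformations". Its proof applies the test functor to families that depend on parameters, so it treats that functor as fibred, as we do. Section 4 shows that some such convention is necessary: over a general base, (a) is false for ordinary test functors, and even for strong ones.

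The appendix recovers the additive and exponential structure of [H1, §3]. Neither §4 nor the appendix is used in the proof of the Theorem.

## 2. Proof of the theorem

Each shape $a\in A_i$ has a *generic element* $g_a=(a,\mathrm{id})\in P(D_a)_i$. Every element $(a,f)$ of $PX$ equals $P(f)(g_a)$.

**Lemma 1 (Yoneda).** Let $P_1,\dots,P_n$ be polynomial endofunctors on $I_1,\dots,I_n$, with $n\ge0$. Let $U$ be a span from $I_1\times\dots\times I_n$ to $K$, and let $H:\mathbb C^{I_1}\times\dots\times\mathbb C^{I_n}\to\mathbb C^K$ be any functor. Evaluation at generic elements,
$$\hat\rho(u)(\mathbf a)=\rho(u,g_{a_1},\dots,g_{a_n}),$$
is a bijection from natural transformations
$$\rho:U\cdot(P_1X_1\square\cdots\square P_nX_n)\to H(X_1,\dots,X_n)$$
to maps of families
$$\hat\rho:U_{\mathbf ik}\to\prod_{\mathbf a}H(D_{a_1},\dots,D_{a_n})_k .$$
Here $a_m$ ranges over the shapes of $P_m$ over $i_m$. The bijection is natural in $U$ and $H$, and holds in every context, compatibly with substitution.

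*Proof.* Naturality forces
$$\rho\big(u,(a_1,f_1),\dots,(a_n,f_n)\big)=H(f_1,\dots,f_n)\big(\hat\rho(u)(\mathbf a)\big).$$
Conversely, for any $\hat\rho$ this formula defines a natural transformation, because $P_m(h)(a,f)=(a,hf)$. Taking every $f_m=\mathrm{id}$ returns $\hat\rho$. Finally, evaluation at generic elements commutes with maps $U'\to U$, with transformations $H\to H'$, and with substitution. ∎

### Proof of (a)

The functor $P\otimes Q$ is presented by the product of the diagrams of $P$ and $Q$. Define $\varepsilon:PX\square QY\to(P\otimes Q)(X\square Y)$ by $\varepsilon((a,f),(b,h))=((a,b),f\square h)$. Then
$$\varepsilon(g_a,g_b)=g_{(a,b)}.\tag{1}$$

Let $F$ be any endofunctor of $\mathbb C^{I\times J}$, and apply Lemma 1 with $U$ the identity span. Transformations $P\otimes Q\to F$ (take $n=1$) and transformations $PX\square QY\to F(X\square Y)$ (take $n=2$) both correspond to families of elements of $F(D_a\square E_b)_{ij}$ indexed by $a\in A_i$ and $b\in B_j$. By (1), composing with $\varepsilon$ leaves this family unchanged, so it is a bijection. ∎

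### Proof of (b)

Distributing products over sums twice gives
$$
(Q\multimap G)(W)_{jk}
=\prod_{b\in B_j}\sum_{c\in C_k}\prod_{t\in T_c}\sum_{e\in E_b}W_{s(e),s(t)}
\;\cong\;\sum_{(c_b,e_b)_b}\ \prod_{b\in B_j,\ t\in T_{c_b}}W_{s(e_b(t)),s(t)},
\tag{2}
$$
where $(c_b,e_b)_b$ ranges over $\prod_{b\in B_j}\sum_{c\in C_k}(T_c\to E_b)$. Hence $Q\multimap G$ is polynomial.

Let $F$ be any endofunctor of $\mathbb C^{J\times K}$. We give bijections between natural transformations of the following three forms:
$$
FW\to(Q\multimap G)W,\qquad
FW\cdot QY\to G(W\cdot Y),\qquad
F(Y\triangleright Z)\to QY\triangleright GZ .
$$
The first two correspond by Lemma 1, with $n=1$, $U=FW$ and $H=G(W\cdot-)$. Naturality in $W$ is preserved, by the last sentence of that lemma.

For the last two, consider rules that send each map $W\cdot Y\to Z$ to a map $FW\cdot QY\to GZ$, naturally in $W,Y,Z$. By the Yoneda lemma in $Z$, such a rule is a transformation of the second form. After currying, the rule sends maps $W\to Y\triangleright Z$ to maps $FW\to QY\triangleright GZ$. By the Yoneda lemma in $W$, it is therefore equally a transformation of the third form.

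These bijections are natural in $F$. This is the universal property of the right Kan extension. ∎

Let $\mathrm{ev}:(Q\multimap G)W\cdot QY\to G(W\cdot Y)$ correspond to the identity of $Q\multimap G$. By construction,
$$\mathrm{ev}(h,g_b)=h(b).\tag{3}$$

### Proof of (c)

**Simulations with several inputs.** Call a functor $L(X_1,\dots,X_n)$ *multilinear* if it is isomorphic to $R\cdot(X_1\square\cdots\square X_n)$ for some span $R$. Identity functors, $X\square Y$ and $W\cdot Y$ are multilinear, with diagonal spans. Multilinear functors are closed under permuting variables. They are also closed under plugging one into an argument of another, by matrix multiplication.

Let $M(P_1,\dots,P_n;G)$ consist of the pairs $(L,\rho)$ with $L$ multilinear and
$$\rho:L(P_1X_1,\dots,P_nX_n)\to G\,L(X_1,\dots,X_n)$$
natural, taken up to isomorphisms of $L$ compatible with $\rho$. To plug $(L',\rho')\in M(Q_1,\dots,Q_r;P_m)$ into the $m$-th input, form
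$$
L(\dots,L'(Q_1Y_1,\dots,Q_rY_r),\dots)
\xrightarrow{L(\dots,\rho',\dots)}L(\dots,P_mL'(\mathbf Y),\dots)
\xrightarrow{\ \rho\ }G\,L(\dots,L'(\mathbf Y),\dots).
$$
This is pasting of natural transformations, so it is associative and unital, and it respects permutations and isomorphisms. Thus $M$ is a symmetric multicategory.

Lemma 1, with every $P_m$ an identity functor, shows that transformations between multilinear functors are exactly the maps between their spans. So the one-input part of $M$ is $\mathsf{PFSim}_{\mathbb C}$. By Lemma 1 again, an element of $M(P_1,\dots,P_n;G)$ is the same as an isomorphism class of spans $R$ equipped with a map
$$
\hat\rho:R_{\mathbf ik}\to\prod_{\mathbf a}G\big(R\cdot(D_{a_1}\square\cdots\square D_{a_n})\big)_k .
\tag{4}
$$
Both remaining steps are read off from (4).

**The tensor.** For any lists $\Delta,\Delta'$ of objects, plugging in $(\square,\varepsilon)\in M(P,Q;P\otimes Q)$ gives a map
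$$M(\Delta,P\otimes Q,\Delta';G)\to M(\Delta,P,Q,\Delta';G).\tag{5}$$
The shapes of $P\otimes Q$ are the pairs $(a,b)$, with positions $D_a\square E_b$. Hence the two sides are described by the same data (4), up to rebracketing cartesian products. By (1), the map leaves these data unchanged, so it is a bijection.

The identity functor $\mathbb 1$ of $\mathbb C^1$ has one shape and one position. For the same reason, plugging in $(1,\mathrm{id})\in M(\,;\mathbb 1)$ gives a bijection $M(\Delta,\mathbb 1,\Delta';G)\to M(\Delta,\Delta';G)$.

The symmetric monoidal structure now follows as it does for vector spaces. Iterating these bijections shows that every bracketed tensor product of $P_1,\dots,P_n$, in any order and with any units inserted, receives a universal map from $(P_1,\dots,P_n)$. Define $f\otimes f'$ by $(f\otimes f')\circ\varepsilon=\varepsilon\circ(f,f')$. Define the associator, unitors and symmetry as the unique isomorphisms commuting with the universal maps. In each functoriality, naturality or coherence equation, the two sides have the same composite with the universal map into their domain, by these definitions. They are therefore equal.

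**The hom.** Regard $\mathrm{ev}$, with the functor $W\cdot Y$, as an element of $M(Q\multimap G,Q;G)$. Plugging into its first input gives a map
$$M(P;Q\multimap G)\to M(P,Q;G).\tag{6}$$
On the left, the data (4) are a family $R$ over $I\times J\times K$ and a map
$$R_{ijk}\to\prod_{a\in A_i}\prod_{b\in B_j}G\big((R\cdot D_a)\cdot E_b\big)_k .$$
Since $(R\cdot X)\cdot Y\cong R\cdot(X\square Y)$ naturally, these are also the data on the right. The map (6) leaves them unchanged, because by (3) the image of $(R,\rho)$ sends $(r,g_a,g_b)$ to
$$\mathrm{ev}\big(\rho(r,g_a),g_b\big)=\hat\rho(r)(a)(b).$$
So (6) is a bijection.

Both (5) and (6) are natural in $P$, by associativity of plugging and the definition of $f\otimes\mathrm{id}$. Hence $-\otimes Q$ has a right adjoint with value $Q\multimap G$ at $G$. As for any adjunction with a parameter [ML, IV.7], $\multimap$ extends uniquely to a bifunctor for which
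$$\mathsf{PFSim}_{\mathbb C}(P\otimes Q,\,G)\cong\mathsf{PFSim}_{\mathbb C}(P,\,Q\multimap G)$$
is natural in all three variables. ∎

*Remark.* Over $\mathsf{Set}$, the coend and end formulas of [H1, Cors. 2.8 and 2.11] are special cases of (a) and (b). Take $F$ to be the power $\mathrm{Hom}(-,W)\pitchfork V$ in (a), and the copower $\mathrm{Hom}(W,-)\odot V$ in (b).

## 3. Strong transformations are fibred

It remains to justify treating the strong transformations of [H1] as fibred ones. The lemma below is related to Paré's extension of strong pullback-preserving functors to fibred functors [J, Prop. 3.3]; see also the closing discussion of [KK].

Call a family or map *closed* if it is defined in the empty context. A fibred functor $F$ restricts to an ordinary functor on closed families, with strength
$$\Gamma\times FX\to F(\Gamma\times X),\qquad(\gamma,p)\mapsto F\big(x\mapsto(\gamma,x)\big)(p).$$
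For polynomial functors and their composites this is the usual strength.

**Lemma 2.** Let $F,H:\mathbb C^I\to\mathbb C^K$ be fibred functors, and suppose $H$ preserves equalizers in every context. Then restriction to closed families is a bijection from fibred transformations $F\to H$ to strong transformations.

This applies to $H=G(R\cdot-)$, because substitution, $\sum$ and $\prod$ all preserve equalizers.

*Proof.* An ordinary transformation $\rho$ is strong exactly when it commutes with the maps $x\mapsto(\gamma,x)$. In particular, restrictions of fibred transformations are strong. Any map $f_\gamma:X\to Y$ between closed families, depending on a parameter $\gamma\in\Gamma$, is $x\mapsto(\gamma,x)$ followed by a closed map $\Gamma\times X\to Y$. So a strong $\rho$ commutes with all such maps.

Let $\rho$ be strong, and let $X=(X_\gamma)$ be a family in context $\Gamma$. The family $\bar X=\sum_{\delta\in\Gamma}X_\delta$ is closed. The inclusion $\iota:X_\gamma\to\bar X$ is the equalizer of the two maps
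$$(\delta,x)\mapsto\gamma,\qquad(\delta,x)\mapsto\delta$$
from $\bar X$ to the constant family $\Gamma$. Since $\rho$ commutes with both maps and $H$ preserves their equalizer, there is a unique $\rho_X$ with
$$H\iota\circ\rho_X=\rho_{\bar X}\circ F\iota .$$
Any fibred extension of $\rho$ must satisfy this equation, and for $\Gamma=1$ it returns the given component.

To see that the extension is fibred, take $u:\Gamma'\to\Gamma$ and a map $f:X'_{\gamma'}\to X_{u(\gamma')}$ in context $\Gamma'$. They induce a closed map $\bar f:\bar X'\to\bar X$ with $\bar f\iota'=\iota f$. Then
$$
H\iota\circ Hf\circ\rho_{X'}
=H\bar f\circ\rho_{\bar X'}\circ F\iota'
=\rho_{\bar X}\circ F(\iota f)
=H\iota\circ\rho_X\circ Ff .
$$
Cancel the monomorphism $H\iota$. The case $u=\mathrm{id}$ is naturality, and the case $f=\mathrm{id}$ is compatibility with substitution. ∎

This completes the proof of the Theorem.

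## 4. Why the test functors must be fibred

**Proposition.** In the topos of directed graphs, (a) fails for ordinary functors and transformations. It also fails for strong ones.

*Proof.* Let $A$ be the graph with two vertices and one edge $0\to1$. Let $V$ be the graph with one vertex and no edges. Let $P$ and $Q$ be the one-variable polynomials given by the maps $V\to A$ that pick out $0$ and $1$ respectively.

An edge of $PX$, or of $QX$, is the same as a vertex of $X$. The functor $P\otimes Q$ is given by the vertex $(0,1):V\to A\times A$. The unique edge of $A\times A$ misses this vertex. So $(P\otimes Q)W$ has exactly one edge for every $W$, including $W=\emptyset$.

Obtain $F$ from $P\otimes Q$ by deleting this edge when $W=\emptyset$. It is a subfunctor, because no nonempty graph maps to $\emptyset$. It is closed under the strength, because $\Gamma\times W=\emptyset$ implies that $\Gamma\times FW$ has no edges.

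If $X\times Y=\emptyset$, then $PX\times QY$ has no edges. Hence every transformation $PX\times QY\to(P\otimes Q)(X\times Y)$ factors through $F(X\times Y)$, and the factor is strong if the transformation is. Universality would give a transformation $P\otimes Q\to F$. There is none, since $(P\otimes Q)\emptyset$ has an edge and $F\emptyset$ does not. ∎

## Appendix. Additives and exponentials

**Additives** ([H1, Lemma 3.2]). Suppose $\mathbb C$ is extensive, so that $\mathbb C^{I+J}\simeq\mathbb C^I\times\mathbb C^J$. Put $(P\oplus Q)(X,Y)=(PX,QY)$. This functor is presented by the sum of the two diagrams.

A simulation into $P\oplus Q$ is, componentwise, a pair of simulations. A simulation out of $P\oplus Q$ consists of spans $R,S$ and a transformation
$$R\cdot PX+S\cdot QY\to G(R\cdot X+S\cdot Y).$$
The first summand does not depend on $Y$, so the first component is freely determined by its value at the initial object $Y=0$. Symmetrically, the second is freely determined by its value at $X=0$. We again obtain a pair of simulations.

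Both correspondences commute with span isomorphisms and with pasting, so $\oplus$ is a product and a coproduct. The endofunctor of $\mathbb C^0$ is a zero object, since the empty span carries exactly one simulation to or from it.

**Exponentials** ([H1, Lemma 3.4]). As in that lemma, take $\mathbb C=\mathsf{Set}$ and identify simulations whose spans are isomorphic. (The unquotiented version is a conjecture in [H1] and is not addressed here.) The bijections above only reindex or split spans, so the preceding structure passes to the quotient. Morphisms are now matrices of cardinals, and $\otimes$ acts on them as the Kronecker product. By (2), (4) and the axiom of choice, a matrix $R$ is a morphism $P\to G$ exactly when
$$
R_{ik}\ne0\ \Longrightarrow\ \forall a\in A_i\ \exists c\in C_k\ \forall t\in T_c\ \exists d\in D_a:\ R_{s(d),s(t)}\ne0 .
\tag{7}
$$

Let $!P$ be indexed by the finite multisets on $I$. A shape over $m$ is a list of shapes of $P$ whose indices form $m$. A position is a corresponding list $(d_1,\dots,d_n)$ of positions, and $s$ sends it to $[s(d_1),\dots,s(d_n)]$. This is the functor $!P$ of [H1]. We show that it is the free commutative comonoid over $P$.

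Define the comultiplication, the counit and $\pi:{!P}\to P$ as the $0$–$1$ matrices of the relations $m=m'+m''$, $m=[\,]$ and $m=[i]$. They satisfy (7). For the first, split the list of shapes into sublists over $m'$ and $m''$, and merge the positions back. For the other two, the lists have length $0$ and $1$. The commutative comonoid laws hold because multisets form a commutative monoid.

Let $N$ be a commutative comonoid with iterated comultiplications $\delta_n$, and let $f:N\to P$. Put $f_n=f^{\otimes n}\delta_n$. A comonoid map $h:N\to{!P}$ with $\pi h=f$ satisfies $\pi^{\otimes n}\delta_nh=f_n$, that is,
$$h(x;[i_1,\dots,i_n])=f_n(x;i_1,\dots,i_n).$$
Conversely, this formula defines a matrix $h$, because $N$ is commutative. The cases $n=0$ and $n=1$ say that $h$ preserves the counit and that $\pi h=f$. The identity $f_{p+q}=(f_p\otimes f_q)\delta_2$ says that $h$ preserves comultiplication. Finally, $h$ satisfies (7) because each $f_n$ does: a shape of $P^{\otimes n}$ over $(i_1,\dots,i_n)$ is a shape of $!P$ over $[i_1,\dots,i_n]$ with the same positions. ∎
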